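\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\rec}{\operatorname{rec}}
\newcommand{\cc}{\operatorname{c}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exmpl}[equation]{Example}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}

\begin{document}

\title[Ends and fans]{Which supports force the recession cones of a complex to form a fan?}
\author{Claude}
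\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the polyhedral sets $E$ such that the recession cones
of every polyhedral complex with support $E$ form a complex. This
replaces a sufficient condition of Burgos Gil and Sombra by a necessary
and sufficient one. More generally, for an arbitrary polyhedral set, we
determine all the collections of recession cones of strongly convex
complexes with that support. We give applications to toric schemes over
a discrete valuation ring, tropical linear spaces and tropical
hypersurfaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $N$ be a lattice of rank $n$ and $N_\R=N\otimes\R$. By
\cite{KKMS}, a toric scheme over a discrete valuation ring (DVR) is
given by a rational fan in $N_\R\times\R_{\ge0}$. The slice of this fan
at height one is a strongly convex rational (SCR) polyhedral complex in
$N_\R$. In tropical geometry one goes in the opposite direction: a
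polyhedral set $E$ is given, one chooses a complex $\Pi$ with support
$E$, and one wants a toric scheme. This works precisely when the
collection $\rec(\Pi)$ of recession cones of $\Pi$ is a fan.

J.~I.~Burgos Gil and M.~Sombra showed that $\rec(\Pi)$ may fail to be a
complex. They proved that it is one if $E$ is connected and satisfies
the Minkowski-Weyl condition, that is, if $E$ is the sum of a finite
union of polytopes and a single convex polyhedral cone
\cite[Thm.~3.4]{BS}. They also pointed out that these hypotheses are not
necessary \cite[Rem.~3.12]{BS}. In fact the Minkowski-Weyl condition is
very restrictive: it already fails for the standard tropical line.

The later works known to us deal with this difficulty in other ways. One
can subdivide $\Pi$ or its recession cones, as in
\cite[Prop.~3.15]{BS} and \cite{OR,BMP}. L.~Kastner, K.~Shaw and
A.-L.~Winz compactify a complex without recession fan as an abstract
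polyhedral space \cite{KSW}. D.~Coles and N.~Friedenberg start from a
complex whose recession cones lie in a fan $\Sigma$, and extend it to a
locally finite decomposition of $N_\R$ with recession fan $\Sigma$
\cite[Thm.~1.1]{CF}. An earlier result of this kind, for tropical
curves, is due to T.~Nishinou and B.~Siebert \cite[Prop.~3.9]{NS}.

In this paper we find the exact condition on the support. For
$v\in N_\R$, consider the set
\[
E^v=\{p\in N_\R\mid p+tv\in E\text{ for all }t\gg0\}.
\]
Our main result (Theorem \ref{thm:main}) says that \emph{$\rec(\Pi)$ is
a complex for every complex $\Pi$ with support $E$ if and only if,
whenever $E^v$ has more than one connected component, each of them has
lineality space exactly $\R v$.} For strongly convex complexes, the
criterion is the same with $v=0$ left out. It has to be tested only for
finitely many $v$. Under the hypotheses of \cite[Thm.~3.4]{BS}, each
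$E^v$ is empty or connected, so that theorem is a special case.

We deduce the necessity from a second result (Theorem \ref{thm:real}),
which makes no assumption on $E$. A strongly convex complex with support
$E$ attaches a cone to each connected component of each $E^v$, and these
cones obey two simple rules. We prove that every assignment of finitely
many strongly convex cones obeying these rules comes from a complex. In
particular, a fan $\Sigma$ is the recession fan of a complex with
support $E$ if and only if $|\Sigma|=\{v\mid E^v\neq\emptyset\}$ and
$E^v$ is constant on the relative interior of each cone of $\Sigma$
(Corollary \ref{cor:fan}). Here the support is arbitrary, no
decomposition of it compatible with $\Sigma$ is given in advance, and
$\Sigma$ is not refined. The only substantial external ingredient in the
proofs is the existence of completions of fans \cite{EI,Roh}.

As applications, we extend the classification of proper toric schemes in
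\cite[Thm.~4.3]{BS} to all the supports for which it can hold (Theorem
\ref{thm:toric}). We also show that every SCR complex supported on a
tropical linear space defines a toric scheme, and we determine the
tropical hypersurfaces with this property (Propositions
\ref{prop:convex} and \ref{prop:hyp}).

\section{Preliminaries on polyhedral sets}

We mostly follow the terminology of \cite{BS}. Let $M$ be the dual
lattice of $N$ and $M_\R=M\otimes\R$. Polyhedra are non-empty, and
\emph{cone} means convex polyhedral cone. A \emph{polyhedral set} is a
finite union of polyhedra, and it is \emph{rational} if these can be
chosen rational. A \emph{complex} is a finite collection $\Pi$ of
polyhedra, closed under taking faces, any two of which are disjoint or
meet in a common face. Its support is denoted by $|\Pi|$. The empty
complex is allowed in auxiliary constructions. A complex is
\emph{strongly convex} if none of its elements contains a line, and a
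\emph{fan} is a strongly convex complex of cones.

For a polyhedron $\Lambda$ we write $\ri(\Lambda)$ for its relative
interior, $\rec(\Lambda)=\{u\mid\Lambda+u\subset\Lambda\}$ for its
recession cone, and $\cc(\Lambda)$ for the closure of
$\R_{>0}(\Lambda\times\{1\})$ in $N_\R\times\R$. The last notation is
also used for polyhedral sets. For a complex $\Pi$ we set
\begin{align*}
\rec(\Pi)&=\{\rec(\Lambda)\mid\Lambda\in\Pi\},\\
\cc(\Pi)&=\{\cc(\Lambda)\mid\Lambda\in\Pi\}\cup
\{\sigma\times\{0\}\mid\sigma\in\rec(\Pi)\}.
\end{align*}
The union of the elements of $\cc(\Pi)$ is $\cc(|\Pi|)$. If $\Psi$ is a
complex of cones in $N_\R\times\R_{\ge0}$, then $\aff(\Psi)$ is the
complex formed by its non-empty slices at height one.

Given a cone $\sigma$ and $v\in\sigma$, we denote by $\sigma[v]$ the
face of $\sigma$ having $v$ in its relative interior. If $\tau$ is a
face of $\sigma$ containing $v$, then $\tau[v]=\sigma[v]$.

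The following facts are standard.
\begin{enumerate}
\item[(P1)] The faces of $\rec(\Lambda)$ are the recession cones of the
faces of $\Lambda$ \cite[Lem.~3.5]{BS}. If $\Lambda$ and $\Lambda'$
meet, then $\rec(\Lambda\cap\Lambda')=\rec(\Lambda)\cap\rec(\Lambda')$.
\item[(P2)] A finite collection of polyhedra closed under taking faces
is a complex if and only if their relative interiors are pairwise
disjoint.
\item[(P3)] If two complexes $\Pi_1,\Pi_2$ have a common subcomplex with
support $|\Pi_1|\cap|\Pi_2|$, then $\Pi_1\cup\Pi_2$ is a complex.
\item[(P4)] For complexes $\Pi_1,\Pi_2$, the non-empty sets
$\Lambda_1\cap\Lambda_2$ with $\Lambda_i\in\Pi_i$ form a complex
$\Pi_1\cdot\Pi_2$ with support $|\Pi_1|\cap|\Pi_2|$. It contains every
element of $\Pi_1$ that lies in some element of $\Pi_2$.
\end{enumerate}
For the ``if'' part of (P2), take $p\in\ri(\Lambda\cap\Lambda')$. The
faces of $\Lambda$ and of $\Lambda'$ having $p$ in their relative
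interior coincide, and they contain $\Lambda\cap\Lambda'$ by
\cite[Thm.~18.1]{Roc}. Fact (P3) follows from (P2).

\begin{thm}[\cite{EI,Roh}]\label{thm:compl}
Every fan in a finite-dimensional real vector space is a subfan of a fan
whose support is the whole space. If the first fan is rational, the
second one can be chosen rational.
\end{thm}

The next lemma is essentially contained in the proof of
\cite[Thm.~3.4]{BS}; see also \cite[\S~4]{CF}.

\begin{lem}\label{lem:cone}
Let $\Pi$ be a complex and $\Sigma$ a complex of cones containing
$\rec(\Pi)$. Then
$\{\cc(\Lambda)\mid\Lambda\in\Pi\}\cup\{\sigma\times\{0\}\mid\sigma\in\Sigma\}$
is a complex. It is a fan if $\Sigma$ is a fan.
\end{lem}

\begin{proof}
The faces of $\cc(\Lambda)$ are the cones $\cc(F)$, with $F$ a face of
$\Lambda$, and the faces of $\rec(\Lambda)\times\{0\}$. Since
$\ri(\cc(\Lambda))=\R_{>0}(\ri(\Lambda)\times\{1\})$, we can apply (P2).
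A linear subspace contained in $\cc(\Lambda)$ lies in
$\rec(\Lambda)\times\{0\}$, which gives the last statement.
\end{proof}

We now turn to the sets $E^v$ defined in the introduction. We have
$E^0=E$, and $E^v$ is invariant under translation by $\R v$. Let
$\Lambda=\{p\mid\langle x_i,p\rangle\ge c_i,\ i\in I\}$ be a polyhedron,
with $I$ finite. If $v\notin\rec(\Lambda)$, then $\Lambda^v=\emptyset$.
If $v\in\rec(\Lambda)$, then
\begin{equation}\label{eq:poly}
\Lambda^v=\Lambda+\R v=\{p\mid\langle x_i,p\rangle\ge c_i
\text{ for all $i$ with }\langle x_i,v\rangle=0\}.
\end{equation}
The operation $E\mapsto E^v$ on polyhedral sets commutes with finite
intersections. It also commutes with finite unions, because a line meets
a polyhedron in an interval. Hence $E^v$ is a polyhedral set. Its
connected components, which we simply call \emph{components}, are
finitely many polyhedral sets. They are rational if $E$ is.

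A finite set $X\subset M_\R$ \emph{describes} $E$ if $E$ is a finite
union of polyhedra given by inequalities $\langle x,p\rangle\ge c$ with
$x\in X$. The kernels of the elements of $X$ cut $N_\R$ into a complex
of cones $\Phi_X$, which is a fan if $X$ spans $M_\R$. If $X$ describes
$E$, then \eqref{eq:poly} shows that $v\mapsto E^v$ is constant on the
relative interior of each cone of $\Phi_X$. In particular, there are only
finitely many sets $E^v$. We put
\[
U_X(v)=\{u\in N_\R\mid\langle x,u\rangle\langle x,v\rangle>0
\text{ for all $x\in X$ with }\langle x,v\rangle\ne0\}.
\]
This is a convex open neighbourhood of $v$, and a union of relative
interiors of cones of $\Phi_X$. Finally, the \emph{lineality space} of a
non-empty polyhedral set $E$ is the linear subspace
$\lin(E)=\{u\mid E+\R u=E\}$.

\begin{lem}\label{lem:basic}
Let $E$ be a non-empty polyhedral set described by $X$, and let
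$v,w\in N_\R$.
\begin{enumerate}
\item $E^u=(E^v)^u$ for all $u\in U_X(v)$.
\item $(E^v)^w=E^{v+\varepsilon w}$ for all sufficiently small
$\varepsilon>0$.
\item $E$ is described by a set of linear forms vanishing on $\lin(E)$.
If $E$ is rational, then $\lin(E)$ is rational and these forms can be
chosen rational.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to prove (1) for a polyhedron given by inequalities with
linear parts $x_i\in X$. If some $\langle x_i,v\rangle$ is negative,
both sides are empty. Otherwise, the inequalities discarded in passing
from $E$ to $E^v$ satisfy $\langle x_i,u\rangle>0$, and so they play no
role in $E^u$.

For (2), apply (1) to $u=v+\varepsilon w$ and use that $E^v$ is
invariant under $\R v$.

For (3), write $E=\bigcup_i\Lambda_i$. Then
$E=\bigcup_i(\Lambda_i+\lin(E))$, which gives the first statement. We
have $\lin(E)=\{u\mid E^u=E\}$, so $\lin(E)$ is a union of relative
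interiors of cones of $\Phi_X$. If $E$ is rational, we can take $X$ and
the $\Lambda_i$ rational. Then $\lin(E)$ and the polyhedra
$\Lambda_i+\lin(E)$ are rational too.
\end{proof}

\section{Ends and fans}

The hypotheses of \cite[Thm.~3.4]{BS} do not distinguish between the two
sets in the following example.

\begin{exmpl}\label{exm:first}
In $\R^3$, let
\[
E_1=\{x_1=0\}\cup\{x_3=0\},\qquad E_2=E_1\cup\{x_3=1\}.
\]
Both sets are connected and neither satisfies the Minkowski-Weyl
condition. Cut the half-plane $\{x_1\ge0,\ x_3=0\}$ along
$\R_{\ge0}(1,1,0)$, the half-plane $\{x_1\ge0,\ x_3=1\}$ along
$(0,0,1)+\R_{\ge0}(1,-1,0)$, and the rest of $E_2$ along the planes
$x_1=0$, $x_2=0$, $x_3=0$ and $x_3=1$. We get a complex with two
different recession cones having $v=(1,0,0)$ in their relative interior.
They correspond to the two components of $E_2^v$, which are parallel
planes. By contrast, each $E_1^v$ is empty or connected, and we will see
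that no such complex exists on $E_1$.
\end{exmpl}

Throughout this section, $E$ is a non-empty polyhedral set in $N_\R$.

\begin{defn}
An \emph{end} of $E$ is a pair $(v,C)$, where $v\in N_\R$ and $C$ is a
component of $E^v$. For every end we have $\R v\subset\lin(C)$. We say
that $E$ satisfies the \emph{end condition at $v$} if $E^v$ has at most
one component, or if $\lin(C)=\R v$ for every component $C$ of $E^v$.
\end{defn}

\begin{thm}\label{thm:main}
Let $E$ be a non-empty polyhedral set in $N_\R$.
\begin{enumerate}
\item $\rec(\Pi)$ is a complex for every complex $\Pi$ with support $E$
if and only if $E$ satisfies the end condition at every $v\in N_\R$.
\item $\rec(\Pi)$ is a fan for every strongly convex complex $\Pi$ with
support $E$ if and only if $E$ satisfies the end condition at every
$v\neq0$.
\item Both equivalences remain true with $\cc(\Pi)$ in place of
$\rec(\Pi)$. If $E$ is rational, they also remain true when $\Pi$ ranges
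over rational complexes only.
\end{enumerate}
\end{thm}

We will obtain this from a description of all the possible collections
$\rec(\Pi)$. The first step is to attach a cone to each end. The way in
which we pass from one polyhedron to the next is borrowed from the proof
of \cite[Thm.~3.4]{BS}.

\begin{lem}\label{lem:s}
Let $\Pi$ be a complex with support $E$. For an end $(v,C)$, the cone
\[
s_\Pi(v,C)=\rec(\Lambda)[v],\qquad\text{where $\Lambda\in\Pi$ and }
\emptyset\ne\Lambda^v\subset C,
\]
does not depend on the choice of $\Lambda$. The image of the map
$s=s_\Pi$ is $\rec(\Pi)$. Moreover, for every end $(v,C)$, the cone
$\sigma=s(v,C)$ has the following properties.
\begin{enumerate}
\item[(R1)] $v\in\ri(\sigma)$ and, for all $u\in\ri(\sigma)$, the pair
$(u,C)$ is an end with $s(u,C)=\sigma$.
\item[(R2)] If $(u,D)$ is an end with $u\in\sigma$ and
$D^v\cap C\ne\emptyset$, then $s(u,D)=\sigma[u]$.
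\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda_1,\Lambda_2\in\Pi$ be such that $\Lambda_1^v$ and
$\Lambda_2^v$ meet. Then $F=\Lambda_1\cap\Lambda_2$ satisfies
$F^v\ne\emptyset$, so it is a common face with $v\in\rec(F)$. By (P1),
\[
\rec(\Lambda_1)[v]=\rec(F)[v]=\rec(\Lambda_2)[v].
\]
The connected set $C$ is the union of the finitely many non-empty closed
sets $\Lambda^v$ contained in it. Any two of them are thus joined by a
chain in which consecutive sets meet, and $s$ is well defined. Its
values belong to $\rec(\Pi)$ by (P1). Each $\rec(\Lambda)$ is a value,
as we see by taking $v\in\ri(\rec(\Lambda))$.

We prove (R1). Let $\Pi_\sigma$ be the set of those $\Lambda\in\Pi$ such
that $\sigma$ is a face of $\rec(\Lambda)$. For $u\in\ri(\sigma)$, the
set $Z_u=\bigcup_{\Lambda\in\Pi_\sigma}\Lambda^u$ is exactly the union
of the components $D$ of $E^u$ with $s(u,D)=\sigma$. A linear form that
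is non-negative on $\sigma$ vanishes at $u$ if and only if it vanishes
on $\sigma$. Hence $Z_u=Z_v$ by \eqref{eq:poly}. So $C$ is a component
of $Z_u$, which gives (R1).

In the situation of (R2), there is $\Lambda\in\Pi$ such that
$\emptyset\neq\Lambda^u\subset D$ and $(\Lambda^u)^v$ meets $C$. By
Lemma \ref{lem:basic}(2), $(\Lambda^u)^v=\Lambda^w$ for some
$w=u+\varepsilon v\in\ri(\sigma)$. By (R1), $C$ is a component of $E^w$,
so $\Lambda^w\subset C$ and $\rec(\Lambda)[w]=s(w,C)=\sigma$. Therefore
$s(u,D)=\rec(\Lambda)[u]=\sigma[u]$.
\end{proof}

\begin{lem}\label{lem:crit}
For a complex $\Pi$ with support $E$, the following are equivalent.
\begin{enumerate}
\item For each $v$, the cone $s_\Pi(v,C)$ does not depend on $C$.
\item $\rec(\Pi)$ is a complex.
\item $\cc(\Pi)$ is a complex.
\item $\Pi=\aff(\Psi)$ for a complex of cones $\Psi$ in
$N_\R\times\R_{\ge0}$.
\end{enumerate}
\end{lem}

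\begin{proof}
By Lemma \ref{lem:s}, the cones of $\rec(\Pi)$ having $v$ in their
relative interior are exactly the cones $s_\Pi(v,C)$. So (1) and (2) are
equivalent by (P1) and (P2). Lemma \ref{lem:cone} shows that (2) implies
(3), and (3) clearly implies (4). If (4) holds, then $\Psi$ contains
each $\cc(\Lambda)$ together with its face $\rec(\Lambda)\times\{0\}$,
which gives (2).
\end{proof}

\begin{defn}
A \emph{recession structure} on $E$ is a map $s$ from the set of ends of
$E$ to a finite set of strongly convex cones that satisfies (R1) and
(R2). It is \emph{rational} if its values are rational.
\end{defn}

By (R1), the set $C$ is invariant under $\R u$ for all
$u\in\ri(s(v,C))$. Hence
\begin{equation}\label{eq:span}
\spn(s(v,C))\subset\lin(C).
\end{equation}
This applies both to recession structures and to the map $s_\Pi$ of an
arbitrary complex.

\begin{thm}\label{thm:real}
The recession structures on $E$ are exactly the maps $s_\Pi$, where
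$\Pi$ is a strongly convex complex with support $E$. If $E$ and the
recession structure are rational, then $\Pi$ can be chosen rational.
\end{thm}

To prove this, we cover $E$ by polyhedra with the prescribed recession
cones, and then we turn the covering into a complex without cutting
these cones. Each step takes two lemmas. The first lemma plays the role
of the compactness of a tropical toric variety, whose boundary strata
are closely related to the sets $E^v$; compare \cite[Lem.~3.9]{OR}.

\begin{lem}\label{lem:seq}
Let $X\subset M_\R$ be finite and $(p_k)$ a sequence in $N_\R$. After
passing to a subsequence, there are $v\in N_\R$ and decompositions
$p_k=q_k+w_k$, with $(q_k)$ bounded, such that for every $x\in X$:
\begin{enumerate}
\item if $\langle x,v\rangle=0$, then $\langle x,w_k\rangle=0$ for all
$k$;
\item if $\pm\langle x,v\rangle>0$, then
$\langle x,w_k\rangle\to\pm\infty$.
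\end{enumerate}
Moreover, if $F$ is a polyhedral set described by $X$, then for large
$k$ we have $p_k\in F$ if and only if $q_k\in F^v$.
\end{lem}

\begin{proof}
We may assume that each sequence $\langle x,p_k\rangle$, $x\in X$, is
bounded or tends to $+\infty$ or to $-\infty$. Let $W$ be the common
kernel of those $x$ for which it is bounded, and $W'$ a complement of
$W$. Write $p_k=q_k+w_k$ with $q_k\in W'$ and $w_k\in W$. These forms
$x$ span the dual of $W'$, so $(q_k)$ is bounded. Then (1) and (2) hold
with $v=w_l$ for $l$ large.

For the last statement, we may assume that $F$ is a polyhedron given by
inequalities $\langle x_i,p\rangle\ge c_i$ with $x_i\in X$. If some
$\langle x_i,v\rangle$ is negative, both conditions fail for large $k$.
Otherwise, the inequalities with $\langle x_i,v\rangle>0$ hold at $p_k$
for large $k$, and for the other ones
$\langle x_i,p_k\rangle=\langle x_i,q_k\rangle$. We conclude by
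\eqref{eq:poly}.
\end{proof}

Given a recession structure $s$ on $E$, we call a polyhedron $P$
\emph{adapted} if there is an end $(v,C)$ with $P\subset E\cap C$ and
$\rec(P)=s(v,C)$.

\begin{lem}\label{lem:cover}
The set $E$ is a finite union of adapted polyhedra. They can be chosen
rational if $E$ and $s$ are rational.
\end{lem}

\begin{proof}
Write $E=\bigcup_i\Lambda_i$ as a finite union of polyhedra. Fix
inequalities for each $\Lambda_i$, and write each value $\sigma$ of $s$
as $\{u\mid\langle x,u\rangle\ge0,\ x\in X_\sigma\}$ with $X_\sigma$
finite. Let $X$ be the set of all the linear forms involved. Each
$x\in X_\sigma$ either vanishes on $\sigma$ or is positive on
$\ri(\sigma)$. The forms of the first kind cut out $\spn(\sigma)$, and
$\ri(\sigma)$ is the subset of $\spn(\sigma)$ where those of the second
kind are positive.

Let $(v,C)$ be an end, $\sigma=s(v,C)$, $b\in\ri(\sigma)$, and let
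$Q\subset C$ be a polytope. We claim that $Q+kb+\sigma$ is adapted for
some integer $k\ge0$. By \eqref{eq:span} we have
$Q+\spn(\sigma)\subset C$, so only the inclusion in $E$ is in question.
If it fails for all $k$, choose $p_k\in(Q+kb+\sigma)\setminus E$. Apply
Lemma \ref{lem:seq} and call $u$ the resulting vector. For
$x\in X_\sigma$, the sequence $\langle x,p_k\rangle$ is bounded if $x$
is of the first kind and tends to $+\infty$ otherwise. Hence
$u\in\ri(\sigma)$ and $w_k\in\spn(\sigma)$. Using (R1), we get
\[
q_k\in Q+\spn(\sigma)\subset C\subset E^u .
\]
Thus $p_k\in E$ for large $k$. This contradiction proves the claim.

Identify $N$ with $\Z^n$. Consider the pairs $(Q,\sigma)$ where
$Q=\Lambda_i^v\cap[-j,j]^n$ is non-empty, for some $i$, $v$ and positive
integer $j$, and where $\sigma=s(v,C)$ for the component $C$ of $E^v$
containing $\Lambda_i^v$. There are countably many such pairs. For each
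of them, the claim provides $a\in\sigma$ such that $Q+a+\sigma$ is
adapted. In the rational case we take the $\Lambda_i$ and $b$ rational,
and then this polyhedron is rational. List the chosen polyhedra as
$P_1,P_2,\dots$, with repetitions allowed.

Suppose that no finite number of them covers $E$. Choose
$p_k\in E\setminus(P_1\cup\dots\cup P_k)$, so that each $P_l$ contains
$p_k$ for only finitely many $k$. Pass to a subsequence that lies in a
single $\Lambda_i$ and is as in Lemma \ref{lem:seq}, with vector $v$.
There is $j$ such that $q_k\in Q=\Lambda_i^v\cap[-j,j]^n$ for large $k$.
Let $(Q,\sigma)$ be the corresponding pair and $P_l=Q+a+\sigma$ its
polyhedron. Since $v\in\ri(\sigma)$, for $x\in X_\sigma$ the sequence
$\langle x,w_k-a\rangle$ is identically zero or tends to $+\infty$. So
for large $k$ we have $w_k\in a+\sigma$ and hence $p_k\in P_l$, a
contradiction.
\end{proof}

The idea of the next lemma, to complete a fan in $N_\R\times\R$ in order
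to extend a complex while controlling its recession cones, appears in
\cite[\S~4]{CF}.

\begin{lem}\label{lem:fill}
Let $P$ be a strongly convex polyhedron and $\Theta$ a complex with
$|\Theta|\subset P$ whose recession cones are faces of $\rec(P)$. Then
$\Theta$ is a subcomplex of a complex with support $P$ whose recession
cones are faces of $\rec(P)$. It can be chosen rational if $P$ and
$\Theta$ are rational.
\end{lem}

\begin{proof}
Put $\rho=\rec(P)\times\{0\}=\cc(P)\cap(N_\R\times\{0\})$. By Lemma
\ref{lem:cone}, the cones $\cc(\Lambda)$, $\Lambda\in\Theta$, and the
faces of $\rho$ form a fan. Complete it by Theorem \ref{thm:compl}, and
let $\Psi$ be the product, in the sense of (P4), of this completion with
the complex of faces of $\cc(P)$. Then $\Psi$ is a fan with support
$\cc(P)$ that still contains $\rho$ and the cones $\cc(\Lambda)$. So
$\aff(\Psi)$ has support $P$ and contains $\Theta$. If
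$\Gamma\in\aff(\Psi)$ is the slice of $\psi\in\Psi$, then
$\rec(\Gamma)\times\{0\}=\psi\cap\rho$, which is a face of $\rho$. All
these steps preserve rationality.
\end{proof}

Decompositions of families of polyhedra in a fixed tropical toric
variety are studied in \cite[\S~2.2]{BGK}. It is important for us that,
in the following lemma, the recession cones need not belong to a common
fan.

\begin{lem}\label{lem:glue}
Let $P_1,\dots,P_m$ be strongly convex polyhedra such that, whenever
$P_i$ and $P_j$ meet, $\rec(P_i)$ and $\rec(P_j)$ intersect in a common
face. Then $\bigcup_iP_i$ is the support of a complex $\Pi$ such that
each $\Lambda\in\Pi$ lies in some $P_i$ with $\rec(\Lambda)$ a face of
$\rec(P_i)$. If the $P_i$ are rational, $\Pi$ can be chosen rational.
\end{lem}

\begin{proof}
Call a polyhedron $\Lambda$ \emph{admissible} if, for some $i$, it lies
in $P_i$ and $\rec(\Lambda)$ is a face of $\rec(P_i)$. In the rational
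case we also require $\Lambda$ to be rational. A complex is admissible
if all its elements are.

Let $\Lambda$ and $\Lambda'$ be admissible, by means of $P_i$ and $P_j$,
and suppose that they meet. Then $P_i$ and $P_j$ meet, so the faces of
$\rec(P_i)$ and of $\rec(P_j)$ form a fan. By (P1),
$\rec(\Lambda\cap\Lambda')$ is a common face of $\rec(\Lambda)$ and
$\rec(\Lambda')$. It follows that $\Lambda\cap\Lambda'$ is admissible.
It also follows that, if $\Lambda\subset\Lambda'$, then $\rec(\Lambda)$
is a face of $\rec(\Lambda')$. Hence Lemma \ref{lem:fill} gives:
\begin{enumerate}
\item[($*$)] an admissible complex contained in an admissible polyhedron
$\Lambda$ is a subcomplex of an admissible complex with support
$\Lambda$.
\end{enumerate}

By induction, it suffices to show that if $\Pi$ is an admissible complex
and $P$ an admissible polyhedron, then $|\Pi|\cup P$ is the support of
an admissible complex. List the elements $\Lambda_1,\dots,\Lambda_r$ of
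$\Pi$ by non-decreasing dimension. We construct admissible complexes
$\emptyset=\Theta_0\subset\Theta_1\subset\dots\subset\Theta_r$ such that
$|\Theta_j|=\Lambda_1\cup\dots\cup\Lambda_j$ and such that $\Lambda_j$
and $\Lambda_j\cap P$ are unions of elements of $\Theta_j$.

Suppose that $\Theta_{j-1}$ has been constructed. Put
$\Lambda=\Lambda_j$ and let $\partial\Lambda$ be the union of its proper
faces. These faces come earlier in the list, and
$|\Theta_{j-1}|\cap\Lambda=\partial\Lambda$. Thus $\Theta_{j-1}$ has
subcomplexes $B\subset A$ with $|A|=\partial\Lambda$ and
$|B|=\partial\Lambda\cap P$. By ($*$), we can extend $B$ to an
admissible complex $B'$ with support $\Lambda\cap P$; if this set is
empty we take $B'=\emptyset$. Since $|A|\cap|B'|=|B|$, the union
$A\cup B'$ is a complex by (P3). By ($*$) again, it extends to an
admissible complex $A'$ with support $\Lambda$. Since
$|\Theta_{j-1}|\cap|A'|=|A|$, the union $\Theta_j=\Theta_{j-1}\cup A'$
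is a complex, and it has the required properties.

The elements of $\Theta_r$ contained in $P$ form a complex with support
$|\Pi|\cap P$. Extend it by ($*$) to an admissible complex with support
$P$. By (P3), the union of the latter with $\Theta_r$ is an admissible
complex with support $|\Pi|\cup P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
If $\Pi$ is strongly convex, then $s_\Pi$ is a recession structure by
Lemma \ref{lem:s}. Conversely, let $s$ be a recession structure. Let $P$
be an adapted polyhedron, $u\in\rec(P)$, and $D$ the component of $E^u$
containing $P^u$. We claim that
\begin{equation}\label{eq:adapted}
s(u,D)=\rec(P)[u].
\end{equation}
Indeed, let $(v,C)$ be an end with $P\subset C$ and $\rec(P)=s(v,C)$. We
have $P\subset P^u\subset D$ and, since $v\in\rec(P)$, also
$P\subset P^v\subset D^v$. Thus $D^v$ meets $C$ and (R2) applies.

By Lemma \ref{lem:cover}, $E=P_1\cup\dots\cup P_m$ with the $P_i$
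adapted, and hence strongly convex. Put $\sigma_i=\rec(P_i)$. Suppose
that $P_i$ and $P_j$ meet, and take $u\in\ri(\sigma_i\cap\sigma_j)$.
Then $P_i^u$ and $P_j^u$ meet, so they lie in the same component of
$E^u$. By \eqref{eq:adapted}, $\sigma_i[u]=\sigma_j[u]$. This common
face contains $\sigma_i\cap\sigma_j$ by \cite[Thm.~18.1]{Roc}, and so it
is equal to it. Therefore Lemma \ref{lem:glue} applies. It yields a
strongly convex complex $\Pi$ with support $E$, which is rational in the
rational case.

Let $(u,D)$ be an end. Choose $\Lambda\in\Pi$ with
$\emptyset\ne\Lambda^u\subset D$, and $i$ such that $\Lambda\subset P_i$
and $\rec(\Lambda)$ is a face of $\sigma_i$. The connected set $P_i^u$
contains $\Lambda^u$, so it lies in $D$. By \eqref{eq:adapted},
\[
s_\Pi(u,D)=\rec(\Lambda)[u]=\sigma_i[u]=s(u,D).\qedhere
\]
\end{proof}

We can now compute how many recession cones may overlap at a given
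vector. For $v\neq0$, let $\mu(v)$ be the number of components $C$ of
$E^v$ with $\dim\lin(C)\ge2$, increased by one if there is a component
with $\dim\lin(C)=1$. This number depends only on the set $E^v$. The end
condition at $v$ is equivalent to $\mu(v)\le1$.

\begin{prop}\label{prop:count}
Let $v\ne0$. As $\Pi$ ranges over the strongly convex complexes with
support $E$, the maximum number of cones of $\rec(\Pi)$ having $v$ in
their relative interior is $\mu(v)$. If $E$ and $v$ are rational, the
maximum is attained by a rational complex.
\end{prop}

\begin{proof}
The cones in question are the $s_\Pi(v,C)$. If $\lin(C)=\R v$, then
$s_\Pi(v,C)=\R_{\ge0}v$ by \eqref{eq:span}. So their number is at most
$\mu(v)$. By Theorem \ref{thm:real}, it remains to construct a recession
structure taking $\mu(v)$ values on the ends $(v,C)$. In the rational
case, Lemma \ref{lem:basic}(3) and Theorem \ref{thm:compl} allow all the
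choices below to be rational.

Choose a set $X$ that describes $E$ and spans $M_\R$, and put
$U=U_X(v)$. This set lies in an open linear half-space. For each
component $C$ of $E^v$ we choose a cone $\sigma_C$ with
\[
v\in\ri(\sigma_C),\qquad\sigma_C\subset\lin(C),\qquad
\sigma_C\setminus\{0\}\subset U.
\]
If $\lin(C)=\R v$ we take $\R_{\ge0}v$. Otherwise we take the cone
generated by $v+z_C$ and $v-z_C$, for a small vector
$z_C\in\lin(C)\setminus\R v$. We can arrange that these two-dimensional
cones are pairwise different. Then there are $\mu(v)$ different cones
$\sigma_C$, all strongly convex.

For each $C$, let $X_C$ be a set of forms that describes $C$ and
vanishes on $\lin(C)$. Put $Y=X\cup\bigcup_CX_C$, and let $\Sigma_0$ be
the fan formed by the cones of $\Phi_Y$ disjoint from $U$. Since $U$ is
open and is a union of relative interiors of cones of $\Phi_Y$, we have
$|\Sigma_0|=N_\R\setminus U$. By (P3), $\Sigma_0$ and the faces of
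$\sigma_C$ form a fan. Let $\Psi_C$ be a completion of it and
\[
\Sigma_C=\Psi_C\cdot\Phi_{X_C}.
\]
By (P4), this is a fan with support $N_\R$ that contains $\Sigma_0$ and
$\sigma_C$. The relative interior of each cone of
$\Sigma_C\setminus\Sigma_0$ lies in $U$. As $\Sigma_C$ refines
$\Phi_{X_C}$, the map $u\mapsto C^u$ is constant on the relative
interior of each cone of $\Sigma_C$.

For $u\in U$, Lemma \ref{lem:basic}(1) shows that $E^u$ is the disjoint
union of the closed sets $C^u$. Hence the components of $E^u$ are the
components of the various $C^u$. Given an end $(u,D)$, we define
$s(u,D)$ as the cone having $u$ in its relative interior in the fan
\[
\begin{cases}
\Sigma_0&\text{if }u\notin U,\\
\Sigma_C&\text{if $u\in U$ and }D\subset C^u.
\end{cases}
\]
In particular $s(v,C)=\sigma_C$. Property (R1) holds because $E^u$ is
constant on the relative interior of each cone of $\Sigma_0$, and $C^u$
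on that of each cone of $\Sigma_C$.

To check (R2), let $(w,D')$ and $(u,D)$ be ends with
$u\in\sigma=s(w,D')$ and $D^w\cap D'\neq\emptyset$. It is enough to see
that $\sigma$ and $s(u,D)$ belong to a common fan. If $w\notin U$, then
$\sigma\in\Sigma_0$, so $u\notin U$ and $s(u,D)\in\Sigma_0$. Suppose
that $w\in U$ and $D'\subset C^w$, so that $\sigma\in\Sigma_C$. If
$u\notin U$, then $s(u,D)\in\Sigma_0\subset\Sigma_C$. If $u\in U$, let
$C_1$ be the component of $E^v$ with $D\subset C_1^u$. For small
$\varepsilon>0$, Lemma \ref{lem:basic}(2) and the fact that
$u+\varepsilon w\in\ri(\sigma)$ give
\[
D^w\subset(C_1^u)^w=C_1^{u+\varepsilon w},\qquad
D'\subset C^w=C^{u+\varepsilon w}.
\]
Thus $(C_1\cap C)^{u+\varepsilon w}\neq\emptyset$. So $C_1=C$ and
$s(u,D)\in\Sigma_C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statement (2) follows from Proposition \ref{prop:count}, together with
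(P1) and (P2).

We next prove (1). Suppose that the end condition holds everywhere, and
let $\Pi$ be any complex with support $E$. By Lemma \ref{lem:crit}, we
have to show that $s_\Pi(v,C)$ does not depend on $C$ when $E^v$ has
several components. In that case $s_\Pi(v,C)\subset\R v$ by
\eqref{eq:span}, and we claim that $s_\Pi(v,C)=\R_{\ge0}v$. Otherwise
$v\ne0$ and $s_\Pi(v,C)=\R v$. Then, by (R1), $(0,C)$ is an end with
$\lin(C)\ne\{0\}$. The end condition at $0$ forces $E=C$. But then
$E^v=C$ is connected, a contradiction.

Conversely, suppose that the end condition fails at $v$. If $v\ne0$ we
apply (2). If $v=0$, then $E$ has a component $C\ne E$ with
$\lin(C)\ne\{0\}$. By Lemma \ref{lem:basic}(3), $C$ is a union of cells
of an arrangement of affine hyperplanes parallel to $\lin(C)$. Also,
$E\setminus C$ is a union of cells of an arrangement whose cells are
strongly convex. Let $\Pi$ be the union of the two resulting complexes.
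Then $\rec(\Pi)$ contains both $\{0\}$ and a non-zero linear subspace,
so it is not a complex.

The first part of (3) follows from Lemmas \ref{lem:crit} and
\ref{lem:cone}. For the second part, let $E$ be rational. If the end
condition fails at $0$, the two arrangements above can be chosen
rational. If it fails at $v\ne0$, let $X$ be a rational set that
describes $E$ and spans $M_\R$. Take a rational vector $v'$ in the
relative interior of the same cone of $\Phi_X$ as $v$. Then $v'\neq0$
and $\mu(v')=\mu(v)\ge2$, so Proposition \ref{prop:count} gives an SCR
complex with support $E$ whose recession cones do not form a complex.
\end{proof}

Case (1) of the next corollary is the theorem of Burgos Gil and Sombra.

\begin{cor}\label{cor:conn}
Let $\Pi$ be a complex with support $E$. If every $E^v$ is empty or
connected, then $\rec(\Pi)$ and $\cc(\Pi)$ are complexes. This applies
in each of the following cases:
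\begin{enumerate}
\item $E$ is connected and $E=\Delta+\sigma$, with $\Delta$ a finite
union of polytopes and $\sigma$ a cone;
\item $E$ is star-shaped, for instance the support of a fan.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement is contained in Theorem \ref{thm:main}. In case (1),
$E^v=E+\R v$ if $v\in\sigma$, and $E^v=\emptyset$ otherwise; this also
shows that $|\rec(\Pi)|=\sigma$. In case (2), we may assume that $E$ is
star-shaped about $0$. If $p\in E^v$ and $0<\lambda\le1$, then
$\lambda p+tv=\lambda(p+\lambda^{-1}tv)\in E$ for large $t$. Being
closed, $E^v$ contains the segment from $0$ to $p$.
\end{proof}

\begin{exmpl}
The second alternative in the end condition does occur. Let
\[
E=\{(x_1,x_2,0)\mid x_1\ge x_2\ge0\}\cup\{(x_1,x_2,1)\mid x_2\ge x_1\ge0\}
\]
be the support of the complex in \cite[Ex.~3.9(2)]{BS}. The set $E^v$
has two components exactly when $v\in\R_{\ge0}(1,1,0)$. For $v=0$ they
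contain no line, and for $v\ne0$ they are half-planes with lineality
space $\R v$. Hence the recession cones of every complex with support
$E$ form a fan, although $E$ satisfies neither of the hypotheses of
\cite[Thm.~3.4]{BS}.
\end{exmpl}

Theorem \ref{thm:real} also tells us which fans occur for a given
support.

\begin{cor}\label{cor:fan}
Let $\Sigma$ be a fan in $N_\R$. There is a complex $\Pi$ with
$|\Pi|=E$ and $\rec(\Pi)=\Sigma$ if and only if
\begin{enumerate}
\item $|\Sigma|=\{v\mid E^v\ne\emptyset\}$, and
\item $v\mapsto E^v$ is constant on $\ri(\sigma)$ for every
$\sigma\in\Sigma$.
\end{enumerate}
If $E$ and $\Sigma$ are rational, then $\Pi$ can be chosen rational.
\end{cor}

\begin{proof}
If (1) and (2) hold, let $s(v,C)$ be the cone of $\Sigma$ having $v$ in
its relative interior. This is a recession structure with image
$\Sigma$, and Theorem \ref{thm:real} provides $\Pi$. Conversely, suppose
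that $\Pi$ exists. Then (1) holds because $\Lambda^v\ne\emptyset$ if and
only if $v\in\rec(\Lambda)$. Let $u,v\in\ri(\sigma)$ with
$\sigma\in\Sigma$. Every component $C$ of $E^v$ has $s_\Pi(v,C)=\sigma$,
so $E^v\subset E^u$ by (R1). By symmetry, these sets are equal.
\end{proof}

\begin{rem}
If $X$ describes $E$ and spans $M_\R$, it is enough to test the end
condition at one vector in the relative interior of each cone of
$\Phi_X$. By \eqref{eq:poly}, the components of $E^v$ can be read off
from any presentation of $E$ as a finite union of polyhedra.
\end{rem}

\section{Applications to toric schemes and tropical varieties}

Let $K$ be a field with a non-trivial discrete valuation
$\val\colon K^\times\to\Z$, and let $S$ be the spectrum of its valuation
ring. By \cite[\S~IV.3]{KKMS}, as recalled in \cite[Thm.~4.2]{BS}, there
is a bijection $\Psi\mapsto\mathcal X_\Psi$ between rational fans in
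$N_\R\times\R_{\ge0}$ and toric schemes over $S$ of relative dimension
$n$. The generic fibre of $\mathcal X_\Psi$ is the toric variety of the
fan formed by the cones of $\Psi$ at height zero. We call $|\Psi|$ the
\emph{support} of $\mathcal X_\Psi$. The proper toric schemes are those
with support $\cc(N_\R)$, so the case $E=N_\R$ of part (1) below is
\cite[Thm.~4.3]{BS}.

\begin{thm}\label{thm:toric}
Let $E$ be a non-empty rational polyhedral set in $N_\R$.
\begin{enumerate}
\item The rule $\Pi\mapsto\mathcal X_{\cc(\Pi)}$ is defined for all SCR
complexes with support $E$ if and only if $E$ satisfies the end
condition at every $v\ne0$. In that case, it is a bijection between
these complexes and the toric schemes over $S$ with support $\cc(E)$.
\item For any $E$, a rational fan in $N_\R$ is the fan of the generic
fibre of a toric scheme with support $\cc(E)$ if and only if it
satisfies the two conditions of Corollary \ref{cor:fan}.
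\end{enumerate}
\end{thm}

\begin{proof}
Let $\Psi$ be a rational fan with support $\cc(E)$. Then
$\Pi=\aff(\Psi)$ is an SCR complex with support $E$, and $\cc(\Pi)$ is a
subfan of $\Psi$ with the same support. Hence $\Psi=\cc(\Pi)$. By Lemma
\ref{lem:crit}, the maps $\cc$ and $\aff$ are thus inverse bijections
between the SCR complexes $\Pi$ with support $E$ for which $\rec(\Pi)$
is a fan, and the rational fans with support $\cc(E)$. The generic fibre
of $\mathcal X_{\cc(\Pi)}$ has fan $\rec(\Pi)$. Now apply Theorem
\ref{thm:main} and Corollary \ref{cor:fan}.
\end{proof}

In \cite[\S~4]{BS}, a toric scheme is attached to a tropical variety by
means of a particular polyhedral structure, coming from the Gr\"obner
complex. For two basic families, we decide whether an arbitrary SCR
structure can be used.

Let first $N_\R=\R^{n+1}/\R(1,\dots,1)$. A subset of $N_\R$ is
\emph{tropically convex} if its preimage in $\R^{n+1}$ is closed under
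coordinatewise minimum. Tropical linear spaces are tropically convex,
see \cite{Ham}. S.~Hampe proved that the union of the recession cones of
a complex with tropically convex support is again tropically convex
\cite[Prop.~3.1]{Ham}. We show that these cones also fit together.

\begin{prop}\label{prop:convex}
Let $\Pi$ be a complex with non-empty tropically convex support $E$.
Then $\rec(\Pi)$ and $\cc(\Pi)$ are complexes. In particular, every SCR
complex whose support is a tropical linear space defines a toric scheme
over $S$.
\end{prop}

\begin{proof}
Since $\min(p+tv,q+tv)=\min(p,q)+tv$ in $\R^{n+1}$, each $E^v$ is
tropically convex. A non-empty tropically convex set is connected.
Indeed, the class of $\min(p+\lambda(1,\dots,1),q)$ depends continuously
on $\lambda$, and it is the class of $p$ for $\lambda\ll0$ and that of
$q$ for $\lambda\gg0$. So Corollary \ref{cor:conn} applies.
\end{proof}

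Now let $N$ be arbitrary and let $f=\sum_ma_m\chi^m\in K[M]$ be a
Laurent polynomial with at least two terms. The tropical variety of its
zero set is the set $\trop(f)$ of points $p$ where
$\min_m(\val(a_m)+\langle m,p\rangle)$ is attained at least twice. It is
dual to the regular subdivision of the Newton polytope of $f$ induced by
$m\mapsto\val(a_m)$, see \cite[\S~3.1]{MS}. By an edge of a polytope we
mean a face of dimension one.

\begin{prop}\label{prop:hyp}
Assume that $n\ge3$. Every SCR complex with support $\trop(f)$ defines a
toric scheme over $S$ if and only if no edge of the Newton polytope of
$f$ is subdivided in the induced regular subdivision.
\end{prop}

\begin{proof}
Put $E=\trop(f)$. Given $v$, let $F$ be the face of the Newton polytope
on which $v$ is minimal, and $f_F$ the sum of the terms of $f$ with
exponent in $F$. For fixed $p$ and large $t$, only these terms can
attain the minimum at $p+tv$. Hence $E^v=\trop(f_F)$, which is empty if
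$F$ is a vertex.

Suppose that $d=\dim F\ge2$. Then $E^v$ is the union of the boundaries
of the closed domains of linearity of the minimum associated with $f_F$.
Modulo its lineality space, each domain is a strongly convex polyhedron
of dimension $d$. Its boundary is homeomorphic to a $(d-1)$-sphere or to
$\R^{d-1}$, and so it is connected. The domains cover the connected
space $N_\R$, and two different domains can only meet along their
boundaries. Therefore $E^v$ is connected.

If $F$ is an edge, then $E^v$ is a union of parallel hyperplanes, one
for each segment of the subdivision of $F$. Their lineality space has
dimension $n-1\ge2$. So the end condition holds at $v$ if and only if
$F$ is not subdivided. Every edge arises from some $v\ne0$, and the
result follows from Theorem \ref{thm:toric}.
\end{proof}

\begin{exmpl}
Let $\varpi$ be a uniformizer of $K$ and
$f=1+t_1+t_2+t_3+\varpi t_3^2$. This polynomial defines a smooth
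irreducible surface in $\mathbb G_m^3$ with trivial stabilizer. The edge
of its Newton polytope from $(0,0,0)$ to $(0,0,2)$ is subdivided at
$(0,0,1)$. Hence its tropical variety is the support of an SCR complex
that does not define a toric scheme.
\end{exmpl}

\end{document}
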